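\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{intromain}{Theorem \ref{T:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\lk}{lk}

\title{Cable sets, nilpotent quotients and order-preserving automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06F15, 20F36, 20F60, 57M05}

\begin{document}

\begin{abstract}
For an automorphism of a free group that permutes the conjugacy classes of a basis, we give a condition on orbit sizes and linking numbers under which it preserves a bi-ordering. No class has to be fixed. For braids the condition is optimal: it says exactly which cycle lengths and linking numbers force a braid to be order-preserving. As an application, we answer a question of Johnson, Scherich and Turner.
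\end{abstract}

\maketitle

\section{Introduction}

Cai, Clay and Rolfsen \cite{CCR} discovered that a few integers attached to a braid can force its Artin action to preserve a bi-ordering of the free group. Our aim is to find all the values of these integers for which this happens. Like theirs, our criterion applies to many automorphisms other than braids, so we begin in that generality.

A \textbf{bi-ordering} of a group is a strict total ordering invariant under multiplication on both sides. An automorphism $\varphi$ of a free group $F$ is \textbf{order-preserving} if it preserves some bi-ordering of $F$, or equivalently if $F\rtimes_\varphi\Z$ is bi-orderable. This holds whenever $F\rtimes_\varphi \Z$ is residually torsion-free nilpotent.

Let $F$ be free on a set $\{x_i\mid i\in I\}$ of any cardinality. We consider automorphisms of the form
\begin{equation}\label{E:phi}
\varphi(x_i)=w_ix_{\sigma(i)}w_i^{-1}\qquad(i\in I),
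\end{equation}
where $w_i\in F$ and $\sigma$ is a bijection of $I$. Write $\Omega$ for the set of finite orbits of $\sigma$. For an orbit $P$, let $h_P:F\to\Z$ send $x_i$ to $1$ if $i\in P$ and to $0$ otherwise. For $O\in\Omega$ and $P\neq O$, define the \textbf{linking number}
\[
\ell(O,P)=\sum_{i\in O}h_P(w_i).
\]

The main theorem of \cite{CCR} says that $\varphi$ is order-preserving if $\sigma$ has a fixed point $i_0$ and $\gcd(|O|,\ell(O,\{i_0\}))=1$ for every other finite orbit $O$. For finite $I$, Johnson, Scherich and Turner \cite[Theorem 1.10]{JST} replaced $\{i_0\}$ by any set $S$ of orbits on which $\varphi$ induces an order-preserving automorphism. They require, for each $O\notin S$, that $|O|$ and the numbers $\ell(O,P)$, $P\in S$, have greatest common divisor $1$. Both results start from an invariant ordering of a quotient of $F$ and extend it. A criterion of a different kind, which requires the eigenvalues of the Burau matrix of a braid, is due to Johnson and Le \cite{JL}.

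Our criterion needs no ordering to start from.

\begin{definition}\label{D:cable}
A nonempty set $T\subseteq\Omega$ is a \textbf{cable set} if the integer vectors
\[
\big(\,|O|,\ (\ell(O,P))_{P\in\Omega\setminus T}\,\big),\qquad O\in T,
\]
are proportional to one another, and some prime divides every entry of all of them.
\end{definition}

\begin{intromain}
Let $\varphi$ be an automorphism as in \eqref{E:phi}. If $\varphi$ has no cable set, then it is order-preserving. If in addition every orbit of $\sigma$ is finite, then $F\rtimes_\varphi\Z$ is residually torsion-free nilpotent.
\end{intromain}

This contains the theorem of \cite{CCR}. Indeed, a cable set $T$ cannot contain $\{i_0\}$, so its prime would divide both $|O|$ and $\ell(O,\{i_0\})$ for $O\in T$.

For a braid $\beta$, the orbits correspond to the components of the closure $\hat\beta$, and $\ell$ is the usual linking number. Here the theorem is best possible. We prove in Theorem \ref{T:braids} that \emph{all braids with given cycle lengths and linking numbers are order-preserving if and only if these numbers admit no cable set}. For two cycles of lengths $r_1,r_2$ and linking number $\ell$, the condition is that $r_1,r_2,\ell$ be pairwise coprime. It follows that $\sigma_1\sigma_2^2\sigma_3\sigma_4\in B_5$ is order-preserving although neither of its two proper subbraids is. This answers \cite[Question 1.9]{JST}.

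On the way we also strengthen the extension theorem of \cite{JST}, replacing its coprimality hypothesis by the condition that certain elements are not proper powers (Theorem \ref{T:extension}). Our claim of optimality concerns braids, whose linking numbers are symmetric. Proposition \ref{P:nonsym} shows that it fails without this symmetry.

\subsection{Organisation of the paper}
Section \ref{S:modules} reduces residual torsion-free nilpotence to a question about modules of Fox derivatives. Section \ref{S:main} contains the proofs of the extension theorem and the main theorem. Section \ref{S:braids} treats braids and links, and then non-symmetric linking numbers.

\section{Fox derivatives and nilpotent quotients}\label{S:modules}

Fix $\varphi$ as in \eqref{E:phi}, and let $G=F\rtimes\langle t\rangle$, where $tut^{-1}=\varphi(u)$. Given a set $S$ of orbits, let $F_S$ be the free group on the generators indexed by those orbits. The normal closure of the other generators is mapped onto itself by $\varphi$. So $\varphi$ induces an automorphism $\varphi_S$ of $F_S$, again of the form \eqref{E:phi} and with the same linking numbers, and $G$ maps onto $G_S=F_S\rtimes\langle t\rangle$.

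Until Proposition \ref{P:criterion} we assume that $I$ is finite. Call a quotient $\Gamma$ of $G$ \textbf{admissible} if it is torsion-free nilpotent and the kernel of $G\to\Gamma$ lies in $F$. Then $\Gamma=\Gamma_0\rtimes\langle t\rangle$, where $\Gamma_0$ is the image of $F$. We write $\bar g$ for the image of $g\in G$.

Let $M(\Gamma)$ be the free left $\Q\Gamma_0$-module with basis $\{e_i\mid i\in I\}$, and define $d:F\to M(\Gamma)$ by
\[
d(x_i)=e_i,\qquad d(uu')=d(u)+\bar u\,d(u').
\]
The coordinates of $d(u)$ are the images of the Fox derivatives of $u$ \cite{Fox}. Let $t$ act by
\[
t\cdot(ge_i)=(tgt^{-1})\,d(\varphi(x_i))\qquad(g\in\Gamma_0).
\]
Then $t\cdot d(u)=d(\varphi(u))$ for all $u\in F$, and the analogous formula with $\varphi^{-1}$ gives an inverse. Thus $M(\Gamma)$ is a finitely generated $\Q\Gamma$-module, and we have a homomorphism
\begin{equation}\label{E:magnus}
G\to M(\Gamma)\rtimes\Gamma,\qquad ut^k\mapsto(d(u),\bar ut^k).
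\end{equation}
Let $\epsilon:\Q\Gamma\to\Q$ be the augmentation and $J$ its kernel, and define the submodule
\[
V(\Gamma)=\bigcap_{n\geq1}J^nM(\Gamma).
\]

\begin{lemma}\label{L:krull}
An element $v\in M(\Gamma)$ lies in $V(\Gamma)$ if and only if $fv=0$ for some $f\in\Q\Gamma$ with $\epsilon(f)=1$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is finitely generated and nilpotent, $J$ has the Artin--Rees property: if $M'$ is a submodule of a finitely generated $\Q\Gamma$-module $M$, then $M'\cap J^nM\subseteq JM'$ for some $n$ (\cite{NG}; see also \cite[Section 4.2]{MR}). For $v\in V(\Gamma)$, taking $M'=\Q\Gamma v$ gives $v\in Jv$. Conversely, $v\in Jv$ implies $v\in J^nv$ for all $n$.
\end{proof}

\begin{lemma}\label{L:specialise}
Let $\gamma\in\Gamma_0\setminus\{1\}$ be central in $\Gamma$, with $\Gamma/\langle\gamma\rangle$ torsion-free. Every nonzero $v\in M(\Gamma)$ is uniquely of the form $(\gamma-1)^mv'$, where $m\geq0$ and $v'$ has nonzero image in $M(\Gamma/\langle\gamma\rangle)$. If $v\in V(\Gamma)$, then $v'\in V(\Gamma)$, and the image of $v'$ lies in $V(\Gamma/\langle\gamma\rangle)$.
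\end{lemma}

\begin{proof}
The module $M(\Gamma)$ is free over $\Q[\gamma^{\pm1}]$, and its quotient by $(\gamma-1)M(\Gamma)$ is $M(\Gamma/\langle\gamma\rangle)$. This gives the first assertion. As $\gamma-1$ is central and acts injectively, $fv=0$ implies $fv'=0$. Now apply Lemma \ref{L:krull}.
\end{proof}

We call the image of $v'$ the \textbf{specialisation} of $v$. Any quotient map $\Gamma'\to\Gamma$ between admissible quotients is a composite of finitely many maps of the kind in the lemma. Indeed, a nontrivial kernel meets the centre of $\Gamma'$ nontrivially. Being closed under roots, it contains a primitive element $\gamma$ of the centre. Since $\Gamma'$ modulo its centre is torsion-free, so is $\Gamma'/\langle\gamma\rangle$, and we can induct on the Hirsch length.

Now let $I$ be arbitrary. For finite $S\subseteq\Omega$, the abelianisation $H_S$ of $G_S$ is free abelian on $t$ and elements $z_P$ ($P\in S$), where $z_P$ is the image of $x_i$ for $i\in P$. Put
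\[
R_S=\Q[z_P^{\pm1}\mid P\in S],\qquad M_S=M(H_S),\qquad V_S=V(H_S),
\]
the modules being formed for $\varphi_S$. When $S_0\subseteq S$, we regard $v\in M_{S_0}$ as an element of $M_S$ by keeping its coordinates and setting the new coordinates to zero. This inclusion need not commute with $t$.

\begin{proposition}\label{P:criterion}
Suppose that all orbits are finite and that $G$ is not residually torsion-free nilpotent.
\begin{enumerate}
\item If $I$ is finite, then $V(\Gamma)\neq0$ for every admissible quotient $\Gamma$.
\item For any $I$, there are a finite set $S_0\subseteq\Omega$ and a nonzero $v\in M_{S_0}$ such that $v\in V_S$ for every finite $S\supseteq S_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the kernels of the maps from $G$ to the admissible quotients of the groups $G_S$ with $S$ finite. This family is closed under finite intersections. Its intersection $N$ is a nontrivial subgroup of $F$, hence free, so there is $u\in N\setminus[N,N]$.

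The Cayley graph of $F/N$ has fundamental group $N$, so $u$ traces a nonzero $1$-cycle in it. In other words, the Fox derivatives of $u$ do not all vanish in $\Q[F/N]$. They involve only finitely many elements of $F/N$. Hence there are a finite set $S_0$, whose orbits index all the letters of $u$, and an admissible quotient $\Gamma'$ of $G_{S_0}$ such that $d(u)\neq0$ in $M(\Gamma')$. We may enlarge $S_0$, and then enlarge $\Gamma'$ so that it maps onto any prescribed admissible quotient of $G_{S_0}$.

For finite $S\supseteq S_0$, the maps $h_P$ with $P\in S\setminus S_0$ make $\Gamma'_S=\Gamma'\times\Z^{S\setminus S_0}$ an admissible quotient of $G_S$. By \eqref{E:magnus}, $G_S$ maps to the torsion-free nilpotent group
\[
\big(M(\Gamma'_S)/J^nM(\Gamma'_S)\big)\rtimes\Gamma'_S .
\]
The image is an admissible quotient, so $u$ is killed. As $n$ is arbitrary, $d(u)\in V(\Gamma'_S)$.

For (1), take $S_0=\Omega$, arrange that $\Gamma'$ maps onto $\Gamma$, and specialise $d(u)$ repeatedly.

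For (2), arrange that $\Gamma'$ maps onto $H_{S_0}$, and factor this map into steps as in Lemma \ref{L:specialise}. The same steps take $\Gamma'_S$ to $H_S$. The coordinates of $d(u)$ lie in $\Q\Gamma'_0$ and do not depend on $S$. Adjoining Laurent variables does not affect their divisibility by $\gamma-1$. So the successive specialisations of $d(u)$ do not depend on $S$ either, and the last one is the required $v$.
\end{proof}

The action of $t$ on $M_S$ is $R_S$-linear. Let $\Delta_S\in R_S[t]$ be its characteristic polynomial, with $\Delta_\emptyset=1$. For $U\subseteq S$ and $f\in R_S[t]$, let $f|_U$ be the result of setting $z_P=1$ for all $P\notin U$. For $O\in\Omega\setminus U$, put
\[
b_{O,U}=t^{|O|}-\prod_{P\in U}z_P^{\ell(O,P)}.
\]
The next lemma is a version of the classical formula of Torres \cite{Torres}.

\begin{lemma}\label{L:torres}
Let $U\subseteq S$ be finite subsets of $\Omega$. The map $M_S\to M_U$ that sets $z_O=1$ and $e_i=0$ for $i\in O\in S\setminus U$ commutes with $t$, and
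\[
\Delta_S|_U=\Delta_U\prod_{O\in S\setminus U}b_{O,U}.
\]
\end{lemma}

\begin{proof}
For $i\in O$ we have $te_i=\bar w_ie_{\sigma(i)}+(1-z_O)d(w_i)$, with $w_i$ read in $F_S$. Set $z_O=1$ for all $O\in S\setminus U$. For each such $O$, the vectors $e_i$ with $i\in O$ then span an invariant submodule with characteristic polynomial $b_{O,U}$. The quotient by all these submodules is $M_U$.
\end{proof}

\section{Cable sets and invariant bi-orderings}\label{S:main}

We first prove an extension theorem, which will take care of the infinite orbits. The following lemma is a special case of a result of Clay and Zabanfahm \cite{CZ}. We include a short proof for our setting.

\begin{lemma}\label{L:cosets}
Let $S$ be a set of orbits with $G_S$ bi-orderable, and suppose $\lambda\in G_S\setminus F_S$ is not a proper power. Then the coset space $G_S/\langle\lambda\rangle$ has a $G_S$-invariant total ordering.
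\end{lemma}

\begin{proof}
Let $C$ be the centraliser of $\lambda$. Pulling back a bi-ordering along the injection $gC\mapsto g\lambda g^{-1}$ gives an invariant ordering of $G_S/C$.

If $g\in C$ has finite order modulo $\langle\lambda\rangle$, then $\langle g,\lambda\rangle$ is infinite cyclic, and so is generated by $\lambda$. Thus $C/\langle\lambda\rangle$ is torsion-free. It contains the free group $C\cap F_S$ with finite index, so it is free by the Stallings--Swan theorem \cite{Stallings,Swan}. Choose a left-ordering of it. Now declare $g\langle\lambda\rangle<g'\langle\lambda\rangle$ if $gC<g'C$, or if $gC=g'C$ and $g^{-1}g'$ is positive in $C/\langle\lambda\rangle$.
\end{proof}

Given $O\in\Omega$, choose $i\in O$ and write $\varphi^{|O|}(x_i)=Wx_iW^{-1}$. We call $\lambda_O=W^{-1}t^{|O|}$ a \textbf{longitude} of $O$. Since $h_P\circ\varphi=h_P$, we have $h_P(W)=\ell(O,P)$ for $P\neq O$.

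\begin{theorem}\label{T:extension}
Let $S$ be a set of orbits such that $\varphi_S$ is order-preserving. Suppose that for each finite orbit $O\notin S$, the image of $\lambda_O$ in $G_S$ is not a proper power. Then $\varphi$ is order-preserving.
\end{theorem}

\begin{proof}
We follow the strategy of \cite{CCR,JST}. The kernel $K$ of $G\to G_S$ is free on the elements $gx_ig^{-1}$, where $g\in F_S$ and $i$ lies in an orbit outside $S$. Their classes form a basis $\mathcal X$ of $K/[K,K]$, which $G_S$ permutes by conjugation.

There is one $G_S$-orbit in $\mathcal X$ for each orbit $O\notin S$. It is a copy of $G_S$ if $O$ is infinite, and of $G_S/\langle\lambda_O\rangle$ if $O$ is finite. By Lemma \ref{L:cosets}, each of these has an invariant total ordering. Placing them in any order gives an invariant total ordering of $\mathcal X$.

By \cite[Theorem 3.5]{CCR}, $K$ has a bi-ordering invariant under every automorphism that induces an order-preserving permutation of $\mathcal X$. In particular, it is invariant under conjugation by $G$. Combining it lexicographically with a bi-ordering of $G_S$ gives a bi-ordering of $G$.
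\end{proof}

\begin{example}
The hypothesis of \cite[Theorem 1.10]{JST} says that each $\lambda_O$ is primitive in the abelianisation of $G_S$. That theorem is therefore a special case of Theorem \ref{T:extension}. To see the difference, let $\varphi$ fix $x_1$ and $x_2$, and send $x_3\mapsto x_4$ and $x_4\mapsto[x_1,x_2]x_3[x_1,x_2]^{-1}$. Take $S=\{\{1\},\{2\}\}$. The longitude $[x_1,x_2]^{-1}t^2$ is divisible by $2$ in homology, but it is not a proper power in $G_S=F_S\times\Z$. So $\varphi$ is order-preserving. In particular, an individual automorphism with a cable set can be order-preserving.
\end{example}

We come to the main theorem. Proposition \ref{P:criterion} supplies a factor of $\Delta_S$ that does not vanish when all variables equal $1$. We set every $z_P$ equal to $1$, choose a root of this factor, and follow that root as the variables are restored one at a time. The orbits left over when the process stops will form a cable set.

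\begin{theorem}\label{T:main}
Let $\varphi$ be an automorphism as in \eqref{E:phi}. If $\varphi$ has no cable set, then it is order-preserving. If in addition every orbit of $\sigma$ is finite, then $F\rtimes_\varphi\Z$ is residually torsion-free nilpotent.
\end{theorem}

\begin{proof}
The first assertion follows from the second, applied to $\varphi_\Omega$, together with Theorem \ref{T:extension} for $S=\Omega$. So suppose that all orbits are finite and that $G$ is not residually torsion-free nilpotent. We construct a cable set in five steps.

\medskip\noindent(1) \emph{A family of polynomials.}
Take $S_0$ and $v$ from Proposition \ref{P:criterion}(2). For finite $S\supseteq S_0$, let $m_S$ be the monic minimal polynomial of the vector $v$ under $t$, over the fraction field of $R_S$. It has positive degree and divides $\Delta_S$, so it lies in $R_S[t]$ by Gauss's lemma. By Lemma \ref{L:krull}, it divides some $f\in R_S[t]$ with $\epsilon(f)=1$. As $m_S$ is monic, the division takes place in $R_S[t]$, so $\epsilon(m_S)\neq0$. For $S\subseteq S'$, the map $M_{S'}\to M_S$ of Lemma \ref{L:torres} sends $v$ to $v$, so $m_S$ divides $m_{S'}|_S$.

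For any finite $U\subseteq\Omega$, set $Q_U=m_{U\cup S_0}|_U\in R_U[t]$. The preceding remarks and Lemma \ref{L:torres} give:
\begin{itemize}
\item[(a)] $Q_U$ is monic of positive degree, and $\epsilon(Q_U)\neq0$;
\item[(b)] $Q_U$ divides $Q_{U'}|_U$ whenever $U\subseteq U'$;
\item[(c)] $Q_U$ divides $\Delta_U\prod_{O\in S_0\setminus U}b_{O,U}$.
\end{itemize}

\medskip\noindent(2) \emph{Witnesses.}
Let $\widetilde R_U\supseteq R_U$ be the integral domain of finite $\C$-linear combinations of monomials in the $z_P$, $P\in U$, with rational exponents. The restriction maps extend to these rings. Write $s(O,P)=\ell(O,P)/|O|$. Over $\widetilde R_U$ we have
\begin{equation}\label{E:split}
b_{O,U}=\prod_{\eta^{|O|}=1}\Big(t-\eta\prod_{P\in U}z_P^{s(O,P)}\Big).
\end{equation}
Fix a root $\zeta\in\C$ of $Q_\emptyset$. For $O\notin U$, put
\begin{align*}
\rho_{O,U}&=\zeta\prod_{P\in U}z_P^{s(O,P)},\\
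T(U,O)&=\{O'\in\Omega\setminus U\mid \zeta^{|O'|}=1\text{ and }s(O',P)=s(O,P)\text{ for all }P\in U\}.
\end{align*}
By \eqref{E:split}, an orbit $O'\notin U$ lies in $T(U,O)$ exactly when $\rho_{O,U}$ is a root of $b_{O',U}$.

Call $(U,O)$ a \textbf{witness} if $O\in S_0\setminus U$, $\zeta^{|O|}=1$, and $\rho_{O,U}$ is a root of $Q_U$ but not of $\Delta_U$. By (c) and $\Delta_\emptyset=1$, there is a witness with $U=\emptyset$.

\medskip\noindent(3) \underline{Claim:} \emph{If $(U,O)$ is a witness and $P\notin U\cup T(U,O)$, then $(U\cup\{P\},O')$ is a witness for some $O'\in S_0\cap T(U,O)$.}

\smallskip
Put $U'=U\cup\{P\}$ and $\rho=\rho_{O,U}$. By the choice of $P$, the polynomial $\Delta_{U'}|_U=\Delta_Ub_{P,U}$ does not vanish at $\rho$. By (c) and unique factorisation, $Q_{U'}=Q'Q''$, where $Q'$ is a monic divisor of $\Delta_{U'}$ and $Q''$ is a monic divisor of $\prod_{O'\in S_0\setminus U'}b_{O',U'}$. It follows from (b) that $Q''|_U$ vanishes at $\rho$.

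Over $\widetilde R_{U'}$, the polynomial $Q''$ is a product of linear factors as in \eqref{E:split}, and one of them must restrict to $t-\rho$. That factor is $t-\rho_{O',U'}$ for some $O'\in S_0\setminus U'$ belonging to $T(U,O)$. So $\rho_{O',U'}$ is a root of $Q_{U'}$. It is not a root of $\Delta_{U'}$, because it restricts to $\rho$. This proves the claim.

\medskip\noindent(4) \emph{The set $T$.}
Choose a witness $(U_0,O)$ for which $|S_0\cap T(U_0,O)|$ is minimal. In the claim, $T(U',O')\subseteq T(U,O)$. If $(U,O)$ is minimal, these two sets therefore have the same intersection with $S_0$. In particular $O\in T(U',O')$, so $O\notin U'$ and $\rho_{O,U'}=\rho_{O',U'}$. Hence $(U',O)$ is again a minimal witness.

Let $\mathcal U$ be the family of sets obtained from $U_0$ by finitely many steps $U\mapsto U\cup\{P\}$ with $P\notin U\cup T(U,O)$. We have just shown that $(U,O)$ is a witness for every $U\in\mathcal U$. Since $T(U,O)$ decreases as $U$ grows, an orbit that can be added to one member of $\mathcal U$ can be added to any larger member not already containing it. So $\mathcal U$ is closed under finite unions.

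Let $T$ be the set of orbits lying in no member of $\mathcal U$. Then $O\in T$. Moreover, $T\subseteq T(U,O)$ for every $U\in\mathcal U$, since otherwise an element of $T$ could be added to $U$. Consequently
\begin{equation}\label{E:slopes}
\zeta^{|O'|}=1\quad\text{and}\quad s(O',P)=s(O,P)\qquad\text{for all }O'\in T,\ P\notin T.
\end{equation}

\medskip\noindent(5) \emph{$T$ is a cable set.}
Let $D$ be the least common denominator of the numbers $s(O,P)$ with $P\notin T$, taking $D=1$ if $T=\Omega$. It divides $|O|$, so it is already the least common denominator of those with $P\in U$ for some $U\in\mathcal U$.

We claim that $\zeta^D\neq1$. Otherwise there are integers $n_P$ with
\[
\exp\Big(2\pi i\sum_{P\in U}n_Ps(O,P)\Big)=\zeta^{-1}.
\]
The $\C$-algebra homomorphism $\widetilde R_U\to\C$ given by $z_P^a\mapsto\exp(2\pi in_Pa)$ then sends every $z_P$ to $1$ and sends $\rho_{O,U}$ to $1$. Applying it to $Q_U(\rho_{O,U})=0$ gives $\epsilon(Q_U)=0$, contrary to (a).

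So the least common multiple of $D$ and the order of $\zeta$ is $mD$ with $m\geq2$. By \eqref{E:slopes}, $mD$ divides $|O'|$ for each $O'\in T$, and
\[
\big(|O'|,(\ell(O',P))_{P\notin T}\big)=\frac{|O'|}{mD}\cdot m\cdot\big(D,(Ds(O,P))_{P\notin T}\big).
\]
The last vector is integral and independent of $O'$. Thus $T$ is a cable set.
\end{proof}

\section{Braids, link groups and sharpness of the criterion}\label{S:braids}

In the Artin action of $B_n$, the generator $\sigma_j$ sends $x_j$ to $x_jx_{j+1}x_j^{-1}$, sends $x_{j+1}$ to $x_j$, and fixes the other generators. For a braid $\beta$, the group $G$ is $\pi_1(S^3\setminus br(\beta))$, where $br(\beta)$ is the union of $\hat\beta$ and the braid axis \cite{KR}.

At each crossing, the generator of the lower strand is conjugated by that of the upper strand or by its inverse, according to the sign of the crossing. So $\ell(O,P)$ counts with signs the crossings of $O$ under $P$. It is therefore the linking number of the corresponding components of $\hat\beta$; see also \cite[Section 6]{JST}. The opposite sign convention would give the same cable sets.

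\subsection{Linking numbers that force bi-orderability}

\begin{theorem}\label{T:braids}
Fix positive integers $r_1,\dots,r_k$ and integers $\ell_{ab}=\ell_{ba}$ for $a\neq b$. Let $\mathcal B$ be the set of braids whose closure has components $K_1,\dots,K_k$, where $K_a$ has $r_a$ strands and $\lk(K_a,K_b)=\ell_{ab}$. The following are equivalent.
\begin{enumerate}
\item The numbers $r_a,\ell_{ab}$ admit no cable set.
\item For every $\beta\in\mathcal B$, the group $\pi_1(S^3\setminus br(\beta))$ is residually torsion-free nilpotent.
\item Every $\beta\in\mathcal B$ is order-preserving.
\item For every $\beta\in\mathcal B$, roots in $\pi_1(S^3\setminus br(\beta))$ are unique when they exist.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{T:main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) are standard. Suppose that $T$ is a cable set. We build a braid in $\mathcal B$ that violates (4).

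There are a prime $p$, positive integers $q,n_a$, and integers $c_b$ such that
\[
r_a=pn_aq,\qquad \ell_{ab}=pn_ac_b\qquad(a\in T,\ b\notin T).
\]
Multiplying a braid by a standard pure braid generator, or its inverse, that clasps strands of two different components changes their linking number by $\pm1$ and changes no other. So we can choose a closed braid consisting of components $K_b$ ($b\notin T$), with the prescribed numbers of strands and mutual linking numbers, and one more component $K$, with $q$ strands and $\lk(K,K_b)=c_b$.

Take a thin tubular neighbourhood $W$ of $K$ whose meridian discs lie in the pages of the fibration around the axis. View $W$ as the mapping torus of the rotation of a disc through $2\pi/p$. Choose $p$ small disjoint discs, away from the centre, that are permuted by this rotation. They sweep out a solid torus $W'\subset W$. Delete $K$, and place in $W'$ a closed braid with components $K_a$ ($a\in T$), where $K_a$ winds $n_a$ times around $W'$.

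The result is a closed braid about the original axis. For $a\in T$, the component $K_a$ is homologous in $W$ to $pn_aK$. It therefore has $r_a$ strands, and linking number $\ell_{ab}$ with $K_b$ for $b\notin T$. By adding clasps inside $W'$ we also obtain the prescribed linking numbers within $T$. This gives $\beta\in\mathcal B$.

Let $\Sigma$ be a meridian disc of $W$ with the $p$ small discs removed, based at its centre. Let $g$ be the class of the core $K$, and let $y$ be a loop in $\Sigma$ around one hole. Conjugation by $g$ acts on loops in $\Sigma$ as the rotation. Hence $g^p$ commutes with $y$, while $gyg^{-1}$ goes around a different hole. The loops $y$ and $gyg^{-1}$ enclose disjoint nonempty sets of punctures of one page, so they are distinct in $F$, and hence in $G$. Thus $y^{-1}gy\neq g$, although $(y^{-1}gy)^p=g^p$.
\end{proof}

\begin{corollary}\label{C:two}
All braids with two cycles, of lengths $r_1,r_2$ and linking number $\ell$, are order-preserving if and only if $r_1,r_2,\ell$ are pairwise coprime.
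\end{corollary}

\begin{proof}
The three possible sets $T$ give the vector $(r_1,\ell)$, the vector $(r_2,\ell)$, and the pair of vectors $(r_1),(r_2)$.
\end{proof}

\begin{remark}
Join two components of $br(\beta)$, axis included, when their linking number is nonzero modulo $p$. Connectedness of this graph for every prime $p$ is a familiar hypothesis in the study of lower central quotients of link groups; see \cite{Labute}. It implies that there is no cable set, but it is strictly stronger. For example, take $(r_1,r_2,r_3)=(1,2,2)$ and $(\ell_{12},\ell_{13},\ell_{23})=(0,2,1)$. The graph modulo $2$ is disconnected. The only candidate for a cable set is $\{2,3\}$, and its vectors $(2,0)$ and $(2,2)$ are not proportional.
\end{remark}

\subsection{Subbraids and sublinks}

A \textbf{subbraid} of $\beta$ consists of the strands of a nonempty sublink of $\hat\beta$. The next corollary answers \cite[Question 1.9]{JST} affirmatively.

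\begin{corollary}
For coprime integers $m,n\geq2$, the braid
\[
(\sigma_1\cdots\sigma_{m-1})\,\sigma_m^2\,(\sigma_{m+1}\cdots\sigma_{m+n-1})\in B_{m+n}
\]
is order-preserving. It has two proper subbraids, and neither is order-preserving.
\end{corollary}

\begin{proof}
There are two cycles, of lengths $m$ and $n$ and linking number $1$, so Corollary \ref{C:two} applies. The proper subbraids are $\sigma_1\cdots\sigma_{r-1}\in B_r$ for $r=m,n$. With the basepoint at the centre of the disc, such a braid acts on the free group as a rotation of order $r$. A nontrivial automorphism of finite order preserves no total ordering (compare \cite[Theorem 4.10]{KR}).
\end{proof}

By \cite[Theorem 4.7]{CCR}, adding two suitable components to any link makes its group bi-orderable. Often one is enough.

\begin{corollary}
Let $L\subset S^3$ be a link in which each component has nonzero linking number with some other component. Then there is an unknot $A$ disjoint from $L$ such that $\pi_1(S^3\setminus(L\cup A))$ is residually torsion-free nilpotent, and hence bi-orderable.
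\end{corollary}

\begin{proof}
Write $L$ as a closed braid \cite{Alexander}. A conjugation followed by a Markov stabilisation adds one strand to any chosen component. So we may assume that the cycle lengths are distinct primes, each larger than the absolute value of every linking number. A cable set would then consist of a single component with all its linking numbers zero. There is no such component, so Theorem \ref{T:braids} applies, with $A$ the axis.
\end{proof}

\subsection{Non-symmetric linking numbers}

For general automorphisms \eqref{E:phi}, the numbers $\ell(O,P)$ can be prescribed arbitrarily, by composing with automorphisms that conjugate one generator by another. It is natural to ask whether Theorem \ref{T:braids} extends to such data. It does not.

\begin{proposition}\label{P:nonsym}
Suppose that $\sigma$ has three orbits $O_j=\{j,j'\}$, $j=1,2,3$, that
\[
\ell(O_1,O_2)=\ell(O_2,O_3)=\ell(O_3,O_1)=1,
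\]
and that the other linking numbers vanish. Then $G$ is residually torsion-free nilpotent, although $\Omega$ is a cable set.
\end{proposition}

\begin{proof}
Suppose that $G$ is not residually torsion-free nilpotent. We apply Proposition \ref{P:criterion}(1) to a nonabelian quotient.

\medskip\noindent(1) \emph{The quotient.}
Let $E$ be the graded $\Q$-algebra generated by $X,Y$ in degree one, subject to $Z=XY-YX$ being central, and let $\widehat E$ be its completion. Put $(X_1,X_2,X_3)=(X,Y,0)$. Write $\varphi^2(x_j)=W_jx_jW_j^{-1}$ with $h_{O_j}(W_j)=0$, and put $\omega_j=\sum_kh_{O_k}(W_j)X_k$. Thus $(\omega_1,\omega_2,\omega_3)=(Y,0,X)$.

For suitable $\kappa_j\in\Q$, the assignments
\[
t\mapsto\exp(Y/2),\qquad x_j\mapsto\exp(X_j),\qquad x_{j'}\mapsto\exp(X_j+\kappa_jZ)
\]
define a homomorphism $G\to\widehat E^\times$. Indeed, the relation for $x_j$ determines $\kappa_j$, and the relation for $x_{j'}$ then reduces to $[Y-\omega_j,X_j]=0$, which holds.

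Let $\Gamma$ be the image of $G$ in $\widehat E^\times\times\Z$, where the second factor records the exponent of $t$. This quotient is admissible, and $c=x_2^{-1}t^2$ is central in it. Let $\gamma$ generate $\Gamma_0\cap\exp(\Q Z)$. Then $\Gamma/\langle\gamma\rangle=H_{\{1,2\}}$, where we label orbits by their subscripts. Both $V=V(\Gamma)$ and $V(\Gamma/\langle\gamma\rangle)$ are nonzero by Proposition \ref{P:criterion}(1).

By Lemma \ref{L:torres}, $t$ has characteristic polynomial $\Delta_{\{1,2\}}\cdot(t^2-z_1)$ on $M(\Gamma/\langle\gamma\rangle)$. Let $Q$ be the product, with multiplicities, of its monic irreducible factors of nonzero augmentation. By Lemma \ref{L:krull}, $Q$ annihilates $V(\Gamma/\langle\gamma\rangle)$, so $Q\neq1$.

Both $t^2-z_1$ and $t^2-z_2$ are irreducible of augmentation zero. So $Q$ divides $\Delta_{\{1,2\}}$, and by Lemma \ref{L:torres}, $Q|_{\{2\}}$ divides $\Delta_{\{2\}}$. Hence $Q|_\emptyset=t+1$. The constant term of $Q$ is a unit, so $Q=t+z_1^{m}z_2^{n}$ for some integers $m,n$. Lemma \ref{L:specialise} now gives
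\begin{equation}\label{E:congruence}
(x_1^{2m}x_2^{2n-1}-c)\,V\subseteq(\gamma-1)V.
\end{equation}

\medskip\noindent(2) \emph{Leading terms.}
Distinct elements of $\Gamma_0$ are linearly independent in $\widehat E$, being group-like, so $M(\Gamma)\subseteq\widehat E^6$. Let $\mathcal V\subseteq E^6$ be the span of the lowest-degree terms of the nonzero elements of $V$. Then $\mathcal V\neq0$ and $Z\mathcal V\subseteq\mathcal V$.

On lowest-degree terms, $\Gamma_0$ acts trivially and $t$ acts by the swap $e_j\leftrightarrow e_{j'}$. By Lemma \ref{L:krull}, $\mathcal V$ therefore lies in the $E$-span of the vectors $f_j=e_j-e_{j'}$.

The operator $1-c$ raises degree. Its degree-one part $\Theta$ is left $E$-linear and commutes with the swap. From $ce_j=x_2^{-1}d(W_jx_jW_j^{-1})$ we get
\[
\Theta e_j=(Y-\omega_j)e_j+X_j\sum_{i\in I}\nu_{ji}e_i,
\]
where $\nu_{ji}$ is the exponent sum of $x_i$ in $W_j$. Since $\nu_{jk}-\nu_{jk'}\equiv h_{O_k}(W_j)\pmod 2$, we obtain
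\begin{align*}
\Theta f_1&=X(a_1f_1+a_2f_2+a_3f_3),\\
\Theta f_2&=Y(b_1f_1+b_2f_2+b_3f_3),\\
\Theta f_3&=Bf_3,\qquad B=Y-X,
\end{align*}
with $a_2,b_2,b_3$ odd and $a_1,a_3,b_1$ even. Put $\alpha=-2m$ and $L=\alpha X+(1-2n)Y$, acting by left multiplication. Taking lowest-degree terms in \eqref{E:congruence} gives
\begin{equation}\label{E:graded}
(\Theta-L)\mathcal V\subseteq Z\mathcal V.
\end{equation}

\medskip\noindent(3) \emph{A triangular form.}
Take a nonzero element of $\mathcal V$ divisible by the least power of $Z$, divide by that power, and reduce modulo $Z$. By \eqref{E:graded}, the result is an eigenvector of $\Theta$ over $E/ZE=\Q[X,Y]$, with eigenvalue $L$.

By parity $L\neq B$, so $L$ is an eigenvalue of the block of $\Theta$ indexed by $f_1,f_2$. The other eigenvalue $L'$ of that block satisfies
\[
L+L'=a_1X+b_2Y,\qquad LL'=(a_1b_2-a_2b_1)XY\quad\text{in }\Q[X,Y].
\]
Comparing coefficients gives
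\[
L=\alpha X+b_2Y,\quad L'=(a_1-\alpha)X,\quad \alpha b_2=a_2b_1,\quad \alpha(a_1-\alpha)=0.
\]
The last two equations imply $b_1(a_1-\alpha)=0$. So $f=b_1f_1+b_2f_2$ satisfies
\[
\Theta f=Lf+Cf_3,\qquad C=a_3b_1X+b_2b_3Y.
\]
In the basis $f_1,f,f_3$, the map $\Theta$ is triangular with diagonal entries $L',L,B$.

Apply the same least-power argument to the $f_1$-coordinates of $\mathcal V$ in this basis, and to $\mathcal V\cap Ef_3$. Since $L\neq L'$ and $L\neq B$, it shows that
\[
\mathcal V\subseteq Ef+Ef_3,\qquad \mathcal V\cap Ef_3=0.
\]

\medskip\noindent(4) \emph{The contradiction.}
For $pf+qf_3\in\mathcal V$, the element
\[
(\Theta-L)(pf+qf_3)=[p,L]f+(pC+qB-Lq)f_3
\]
also lies in $\mathcal V$. The map $p\mapsto[p,L]$ is locally nilpotent, with kernel $\Q[L,Z]$. Iterating $\Theta-L$, we therefore reach an element $pf+qf_3\in\mathcal V$ with $0\neq p\in\Q[L,Z]$. Since $\mathcal V\cap Ef_3=0$, it satisfies
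\[
pC=Lq-qB.
\]
The forms $L$ and $B$ are independent, so the monomials $Z^kL^iB^j$ are a basis of $E$. The linear map $E\to\Q[Z,\xi]$ given by $Z^kL^iB^j\mapsto Z^k\xi^{i+j}$ kills $Lq-qB$. If $C=c_1L+c_2B$, it sends $pC$ to $(c_1+c_2)\,\xi\,p(\xi,Z)$. Hence $c_1+c_2=0$, and $C$ is proportional to $L-B$. This is impossible, since $C\equiv Y$ and $L-B\equiv X$ modulo $2$.
\end{proof}

We leave two questions open. The first is to determine exactly which non-symmetric linking numbers force an automorphism to be order-preserving. The second is whether $\varphi$ must be order-preserving when $\varphi_S$ is order-preserving and every cable set meets $S$.

\end{document}
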